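\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
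\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ut}{\underline{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Associated primes and regular fibers]{Associated primes of local cohomology and flat maps with regular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a flat algebra with regular closed fiber over a local ring $(R,\fm)$. Hochster asked whether each local cohomology module $H^i_I(S)$ has only finitely many associated primes containing $\fm$. We show that the answer is no. In every prime characteristic there is a counterexample with $\dim R=1$, and over every field there is one with $S=R[t]$ and $\dim R/(I\cap R)=3$. Both numbers are optimal: the answer is yes for Artinian $R$ of prime characteristic, and it is yes for smooth $S$, in any characteristic, whenever $\dim R/(I\cap R)\leq 2$.
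\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring and $S$ a Noetherian flat $R$-algebra. When the closed fiber $S/\fm S$ is regular, one expects $S$ to be no worse than $R$ along that fiber. This article tests that expectation on the associated primes of the local cohomology modules $H^i_I(S)$.

Huneke asked in \cite{Huneke} whether local cohomology modules have finitely many associated primes. They do over regular rings of prime characteristic \cite{HunekeSharp}, regular local rings of equal characteristic zero \cite{Lyu93}, and smooth $\mathbb{Z}$-algebras \cite{BBLSZ}. In general they do not \cite{Singh,Katzman,SinghSwanson}. Recently Ma found counterexamples over ramified regular local rings \cite{Ma}, and Bhatt and Ma found local cohomology modules with infinitely many minimal primes \cite{BhattMa}. Hochster proposed the following relative version of the positive results, recorded in \cite{NB}.

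\begin{question}[Hochster]\label{question}
Let $S$ be a flat algebra over a local ring $(R,\fm)$ such that $S/\fm S$ is regular. Is $\Ass_S H^i_I(S)\cap V(\fm S)$ finite for every ideal $I\subseteq S$ and every $i$?
\end{question}

N\'u\~nez-Betancourt proved that the answer is yes when $S$ is a polynomial or power series ring over $R$ and $\dim R/(I\cap R)\leq 1$ \cite{NB}. Robbins obtained finiteness for such extensions of normal isolated singularities of dimension two or three in characteristic zero \cite{Robbins}. To our knowledge the general question has remained open, even for $S=R[t]$. Our first two results answer it negatively.

\begin{Theoremx}\label{A}
For every prime $p$ there are a one-dimensional $F$-finite $F$-nilpotent local domain $(R,\fm)$ of characteristic $p$, a flat local map $R\to S$ essentially of finite type with regular fibers, and an ideal $I\subseteq S$ such that $H^3_I(S)$ has infinitely many associated primes containing $\fm S$.
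\end{Theoremx}

\begin{Theoremx}\label{B}
Over every field there is a four-dimensional local complete intersection domain $(R,\fm)$ with the following property. For both $S=R[t]$ and $S=R[[s,t]]$ there is an ideal $I\subseteq S$ with $\dim R/(I\cap R)\leq 3$ such that $H^3_I(S)$ has infinitely many associated primes containing $\fm S$.
\end{Theoremx}

The next two results show that these examples are sharp. In Theorem~\ref{A} the dimension of $R$ cannot be lowered, and the fibers cannot be made geometrically regular.

\begin{Theoremx}\label{C}
Let $(R,\fm)$ be a local ring of prime characteristic and $S$ a Noetherian flat $R$-algebra. Every $H^i_I(S)$ has finitely many associated primes in each of the following cases:
\begin{enumerate}
\item $R$ is Artinian and $S/\fm S$ is regular;
\item $R$ is $F$-finite and $F$-nilpotent of dimension one, and $R\to S$ has geometrically regular fibers.
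\end{enumerate}
\end{Theoremx}

For polynomial extensions, the next theorem raises the bound of \cite{NB} from one to two. By Theorem~\ref{B} it cannot be raised further.

\begin{Theoremx}\label{D}
Let $(R,\fm)$ be a local ring of any characteristic and $S$ a flat $R$-algebra essentially of finite type with geometrically regular closed fiber. If $\dim R/(I\cap R)\leq 2$, then $\Ass_S H^i_I(S)\cap V(\fm S)$ is finite for every $i$.
\end{Theoremx}

Our approach to Theorem~\ref{C} comes from the work of Kenkel, Maddox, Polstra, and Simpson on $F$-nilpotent rings \cite{KMPS}. They compare the local cohomology of $S$ with that of $R$ by factoring Frobenius through the relative Frobenius, which is flat exactly when the fibers are geometrically regular. They also treat all primes at once by passing to Matlis duals, where a single finitely generated object is in control. The first idea proves Theorem~\ref{C} and shows that a counterexample over an $F$-nilpotent curve must involve inseparability. We obtain Theorem~\ref{A} by perturbing a purely inseparable base change. The second idea has a loose analogue in the proof of Theorem~\ref{D}. There we dualize a top local cohomology module, and finitely many holonomic $D$-modules play the part that Cartier modules play in \cite{KMPS}.

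Section~\ref{prelim} collects background material. Section~\ref{frob} studies associated primes under the relative Frobenius and proves Theorem~\ref{C}. The counterexamples are constructed in Section~\ref{failure}, and Theorem~\ref{D} is proved in Section~\ref{finite}.

\section{Preliminary results}\label{prelim}

All commutative rings below are Noetherian. Modules need not be finitely generated.

\subsection{Associated primes}
We use the following standard facts; see \cite[Tag 05DZ]{Stacks} and \cite[Theorem~23.2]{Matsumura}.

\begin{lemma}\label{ass}
Let $A\to B$ be a ring map.
\begin{enumerate}
\item For a $B$-module $M$, the set $\Ass_A M$ consists of the contractions of the primes in $\Ass_B M$.
\item If $A\to B$ is faithfully flat and $N$ is an $A$-module, then $\Ass_A N$ consists of the contractions of the primes in $\Ass_B(N\otimes_A B)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[\cite{HunekeSharp}]\label{HS}
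If $S$ is a regular ring of prime characteristic, then every $H^i_I(S)$ has finitely many associated primes.
\end{theorem}

\subsection{The relative Frobenius and $F$-nilpotent curves}
Let $R\to S$ be a map of rings of prime characteristic $p$. The $e$th Frobenius of $S$ factors as
\[
S\to F^e_*R\otimes_R S\xrightarrow{F^e_{S/R}}F^e_*S,
\]
and both maps induce bijections on spectra.

\begin{theorem}[\cite{Radu,Andre}]\label{RA}
The map $R\to S$ is flat with geometrically regular fibers if and only if $F^e_{S/R}$ is faithfully flat for all $e$.
\end{theorem}

A $d$-dimensional local ring is \emph{$F$-nilpotent} if a power of Frobenius kills each element of $H^i_\fm(R)$ for $i<d$, and each element of the tight closure of zero in $H^d_\fm(R)$. The following description in dimension one is known; see \cite{DMP}.

\begin{lemma}\label{curve}
Let $R$ be an $F$-finite local ring of dimension one and $\overline{R}$ the normalization of $R_\red$. Then $R$ is $F$-nilpotent if and only if $R_\red\subseteq\overline{R}$ is purely inseparable.
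\end{lemma}

\begin{proof}
The ideal $H^0_\fm(R)$ is nilpotent. Let $x$ be a parameter and $R'$ the image of $R$ in $R_x$, so that $H^1_\fm(R)=R_x/R'$. The class of $r\in R_x$ lies in the tight closure of zero exactly when $cr^{p^e}\in R'$ for some $c$ outside the minimal primes and all $e\gg0$. This happens exactly when $r$ is integral over $R'$. The class is killed by a power of Frobenius exactly when $r^{p^e}\in R'$ for some $e$. Both conditions can be tested modulo nilpotents.
\end{proof}

\subsection{Differential operators}\label{diffops}
Fix variables $\ut=t_1,\dots,t_n$. For a ring $A$, let $D_A$ be the ring of $A$-linear differential operators on $A[\ut]$. It is free over its central subring $A$ on the operators $\ut^\beta\partial^{[\alpha]}$, where $\partial^{[\alpha]}=\partial^\alpha/\alpha!$. Let $\mathcal{F}_iD_A$ be the span of those with $|\alpha|+|\beta|\leq i$. In characteristic $p$, the ring $D_A$ consists of the operators that are linear over the image $A[\ut^{p^e}]$ of some relative Frobenius map.

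If $\cN$ is a $D_A$-module, so are its localizations, \v{C}ech complexes, and local cohomology modules with respect to elements of $A[\ut]$. In particular, $N\mapsto H^j_I(N[\ut])$ is a functor from $A$-modules to $D_A$-modules, and the associated long exact sequences are $D_A$-linear. Associated primes of $D_A$-modules are taken over $A[\ut]$. A simple $D_A$-module has exactly one associated prime, because its $\fq$-power torsion is a submodule for each $\fq$.

Let $L$ be a field. A $D_L$-module is \emph{holonomic} if it is the union of subspaces $M_0\subseteq M_1\subseteq\cdots$ such that $\mathcal{F}_iD_L\cdot M_j\subseteq M_{i+j}$ and $\dim_L M_i\leq C(i+1)^n$ for some constant $C$. Subquotients and finite direct sums of holonomic modules are holonomic.

\begin{theorem}[\cite{Bavula,Lyu11}]\label{holonomic}
Over any field $L$, holonomic $D_L$-modules have finite length, and $L[\ut]_g$ is holonomic for every $g\in L[\ut]$. Consequently each $H^j_I(L[\ut])$ is holonomic.
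\end{theorem}

\subsection{A hypersurface of Katzman, Singh, and Swanson}
Both counterexamples use the following computation, a version of those in \cite{Katzman,SinghSwanson}. Define $\chi_m\in\mathbb{Z}[\theta]$ by $\chi_{-1}=0$, $\chi_0=1$, and $\chi_m=\theta\chi_{m-1}-\chi_{m-2}$. Then
\[
(\zeta-\zeta^{-1})\,\chi_{m-1}(\zeta+\zeta^{-1})=\zeta^m-\zeta^{-m}.
\]
Taking $\zeta$ to be a root of unity shows that, over any field, the monic polynomials $\chi_m$ have infinitely many irreducible factors in total.

\begin{lemma}\label{toeplitz}
Let $A$ be a ring, $\theta\in A$, and $f_\theta=U^2X^2-\theta UVXY+V^2Y^2$. Then $H^2_{(X,Y)}(A[U,V,X,Y]/(f_\theta))$ has a submodule which is killed by $U,V,X,Y$ and is isomorphic to $\bigoplus_{m\geq0}A/(\chi_m(\theta))$.
\end{lemma}

\begin{proof}
Give $U,V,X,Y$ degree one, and put $\xi=UX$, $\eta=VY$, and $G=A[\xi,\eta]/(\xi^2-\theta\xi\eta+\eta^2)$. The monomial basis of $H^2_{(X,Y)}(A[U,V,X,Y])$ identifies the module in the statement with
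\[
\bigoplus_{m,n\geq1}G/(\xi^m,\eta^n)\cdot X^{-m}Y^{-n}.
\]
Let $G_\ell$ denote the forms of degree $\ell$ in $\xi,\eta$. In the summand indexed by $(m,n)$, the image of $G_\ell$ has degree $2\ell-m-n$. Since $G_{\ell+1}=\xi G_\ell=\eta G_\ell$ for $\ell\geq1$, this image is zero when $\ell>\min(m,n)$. So the module vanishes in positive degrees, and its degree zero part is $\bigoplus_{m\geq 1}G_m/(\xi^m,\eta^m)$. This part is therefore killed by $U,V,X,Y$. Finally, $G_m$ is free on $\eta^m$ and $\xi\eta^{m-1}$, and induction gives $\xi^m=\chi_{m-1}\xi\eta^{m-1}-\chi_{m-2}\eta^m$. Thus $G_m/(\xi^m,\eta^m)\cong A/(\chi_{m-1}(\theta))$.
\end{proof}

\section{The relative Frobenius and associated primes}\label{frob}

Rings in this section have prime characteristic $p$. We first show that a flat relative Frobenius lets us replace a module over the base by its Frobenius pushforward. Pushforwards are used in a similar way for rings of finite $F$-representation type in \cite{TT,HNB}.

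\begin{proposition}\label{push}
Let $R$ be $F$-finite and let $R\to S$ be flat with geometrically regular fibers. For every $R$-module $N$, every ideal $I\subseteq S$, and all $i$ and $e$,
\[
\Ass_S H^i_I(N\otimes_RS)=\Ass_S H^i_I(F^e_*N\otimes_RS).
\]
\end{proposition}

\begin{proof}
The ring $S'=F^e_*R\otimes_RS$ is Noetherian, and $F^e_*N\otimes_RS$ is an $S'$-module whose base change to $F^e_*S$ is $F^e_*(N\otimes_RS)$. By Theorem~\ref{RA}, the map $S'\to F^e_*S$ is faithfully flat. Since $I^{[p^e]}$ and $I$ have the same radical,
\[
H^i_I(F^e_*N\otimes_RS)\otimes_{S'}F^e_*S\cong F^e_*H^i_I(N\otimes_RS).
\]
Apply Lemma~\ref{ass}(2) to $S'\to F^e_*S$ and Lemma~\ref{ass}(1) to $S\to S'$. The claim follows because Frobenius induces the identity on $\Spec S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Put $\overline{S}=S/\fm S$ and choose $e$ with $\fm^{[p^e]}=0$. Then $F^e$ factors as $S\to\overline{S}\xrightarrow{\gamma}S$. Viewed as $\overline{S}$-modules through $\gamma$, the quotients $\fm^jS/\fm^{j+1}S$ are direct sums of copies of $F^e_*\overline{S}$. They are flat by Kunz's theorem \cite{Kunz}. Hence $\gamma$ is flat and $H^i_I(S)\cong H^i_I(\overline{S})\otimes_{\overline{S},\gamma}S$. As $\gamma$ is bijective on spectra, Lemma~\ref{ass}(2) and Theorem~\ref{HS} finish the proof.

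(2) The normalization $\overline{R}$ of $R_\red$ is module-finite, and it is purely inseparable by Lemma~\ref{curve}. So it is a discrete valuation ring, and for $e\gg0$ the map $F^e\colon R\to R$ factors through $R\to\overline{R}$. Thus $F^e_*R$ is a finitely generated $\overline{R}$-module, that is, a finite free $\overline{R}$-module plus a module of finite length. After increasing $e$ we may assume that $\fm$ kills the second summand. By Proposition~\ref{push}, every associated prime of $H^i_I(S)$ is associated to $H^i_I(\overline{R}\otimes_RS)$ or to $H^i_I(S/\fm S)$. Both rings here are regular, so Theorem~\ref{HS} applies.
\end{proof}

\section{Failure of permanence}\label{failure}

\subsection{A one-dimensional base}
To defeat Proposition~\ref{push} we make the closed fiber inseparable. The extension $u^p=a$ by itself is a change of ground field. We perturb it away from the closed fiber, in a way that involves an arbitrary polynomial $f$. Inseparability was used to obstruct ascent of $F$-rationality in \cite{QSS}. The strategy of hiding the hypersurface of Lemma~\ref{toeplitz} inside a milder ring is that of \cite{Ma}, though our construction is different.

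\begin{example}\label{exA}
Let $\underline{v}=s,t,U,V,X,Y$ be variables, let $f=s(U^2X^2+V^2Y^2)-tUVXY$, and put
\[
R_0=\frac{\Fp[a,x,y]}{(y^p+x^{p+2}y-ax^p)},\qquad
S_0=\frac{R_0[\underline{v},u]}{(u^p+x^3u+xf-a)}.
\]
Set $z=y-ux$ and $h=z^{p-1}+x^{p+2}$. Then $R=(R_0)_{(x,y)}$, $S=(S_0)_{(x,y,\underline{v})}$, and $I=(X,Y,h)$ have the properties listed in Theorem~\ref{A}.
\end{example}

\begin{proof}[Proof of Example~\ref{exA}]
The equation of $R_0$ is linear in $a$ with coprime coefficients. So $R$ is a one-dimensional $F$-finite domain with residue field $\Fp(a)$. The element $w=y/x$ satisfies $w^p=a-x^3w=a-x^2y\in R$, and $R[w]/(x)\cong\Fp(a^{1/p})$. Hence $R[w]$ is a discrete valuation ring, purely inseparable over $R$. By Lemma~\ref{curve}, $R$ is $F$-nilpotent.

Put $B=\Fp[u,\underline{v}]$. Eliminating $a$ gives
\begin{equation}\label{S0}
S_0\cong B[x,z]/(zh-x^{p+1}f).
\end{equation}
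In particular $S_0/(x,y)=B$, so $(x,y,\underline{v})$ is a prime of $S_0$ lying over $(x,y)R_0$. The ring $S_0$ is free over $R_0[\underline{v}]$, so $R\to S$ is flat and local. Its closed fiber is the regular ring $B_{(\underline{v})}$. Its generic fiber is regular because $S_0$ is \'etale over $R_0[\underline{v}]$ once $x$ is inverted.

Let $\Lambda=\Fp[\phi]$ act on $B$ by $\phi\mapsto f$, and put
\[
T=\Lambda[x,z]/(zh-x^{p+1}\phi),\qquad M=H^1_{(h)}(T).
\]
By \eqref{S0} we have $S_0=B\otimes_\Lambda T$. Right exactness of top \v{C}ech cohomology gives
\begin{equation}\label{tensor}
H^3_I(S_0)\cong H^2_{(X,Y)}(B)\otimes_\Lambda M.
\end{equation}

We claim that $\Lambda/(\phi)$ is a direct summand of the $\Lambda$-module $M$. The class $c=[x^{p+1}/h]$ satisfies $\phi c=[z]=0$. On the other hand,
\[
M/\phi M=H^1_{(h)}\bigl(\Fp[x,z]/(zh)\bigr)\cong\Fp[x,x^{-1}]/\Fp[x],
\]
and $c$ maps to $x^{-1}$. Taking the coefficient of $x^{-1}$ therefore splits the map $\Lambda/(\phi)\to M$ sending $1$ to $c$. This proves the claim. By \eqref{tensor}, the module $H^2_{(X,Y)}(B/(f))$ is a direct summand of $H^3_I(S_0)$ over $B$.

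Next we show that $H^3_I(S_0)$ is $x$-power torsion. On $M_x$ the element $h$ acts surjectively and locally nilpotently, so $z^{p-1}=h-x^{p+2}$ acts bijectively. Hence $\phi=zh/x^{p+1}$ acts surjectively on $M_x$. But $H^2_{(X,Y)}(B)$ is $\phi$-power torsion, so $H^2_{(X,Y)}(B)\otimes_\Lambda M_x=0$. It follows that every associated prime of $H^3_I(S_0)$ contains $x$, and hence also $y$.

Now invert $s$ and apply Lemma~\ref{toeplitz} with $\theta=t/s$. We find that $(U,V,X,Y,\rho)B$ is associated to $H^2_{(X,Y)}(B/(f))$ for infinitely many pairwise nonassociate irreducible forms $\rho\in\Fp[s,t]$. By Lemma~\ref{ass}(1) and the equality $S_0/(x,y)=B$, the primes $(x,y,U,V,X,Y,\rho)$ are associated to $H^3_I(S_0)$. They all lie in $(x,y,\underline{v})$, so they remain associated after passing to $S$.
\end{proof}

\subsection{Polynomial extensions}
The primes supplied by Lemma~\ref{toeplitz} move along the $\theta$-line. To place them in one fiber, we contract that line to the vertex of Hartshorne's quadric cone \cite{Hartshorne}, and recover it from a moving plane in the cone.

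\begin{example}\label{exB}
Let $k$ be any field, $C=k[U,V,U',V']/(UV'-VU')$, and
\[
g=U^2X^2-U'V'XY+V^2Y^2.
\]
Let $(R,\fm)$ be the localization of $R_0=C[X,Y]/(g)$ at the ideal of the six variables, and let
\[
I=(X,\ Y,\ U'-tU,\ V'-tV)\subseteq R[t].
\]
Then $R$ is a complete intersection domain of dimension four, and there is an injection of $R[t]$-modules
\[
\bigoplus_{m\geq0}R[t]/(\fm,\chi_m(t^2))\hookrightarrow H^3_I(R[t]).
\]
\end{example}

\begin{proof}[Proof of Example~\ref{exB}]
Embed $C$ in $k[\tau,U,V]$ by $U'=\tau U$ and $V'=\tau V$. Then $g$ becomes $f_{\tau^2}$. The ring $R_0$ is a complete intersection of dimension four and $R_0/(U)$ has dimension three, so $U$ is a nonzerodivisor. Moreover $(R_0)_U=k[\tau,U^{\pm1},V,X,Y]/(f_{\tau^2})$. As a polynomial in $\tau$, $f_{\tau^2}$ is primitive and its reciprocal is Eisenstein at $X$. Thus $R_0$ is a domain.

Put $\sigma=\tau-t$ and $J=(U'-tU,V'-tV)=(\sigma U,\sigma V)\subseteq C[t]$. Let $\mu$ range over the monomials in $U,V$. The ring $C[t]$ has a $k[t]$-basis consisting of the $\sigma^j\mu$ with $0\leq j\leq\deg\mu$. The ring
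\[
C[t]_{\sigma U}\cap C[t]_{\sigma V}=k[t,\sigma^{-1},\sigma U,\sigma V]
\]
has a basis consisting of the $\sigma^j\mu$ with $j\in\mathbb{Z}$ and $j\leq\deg\mu$. The quotient of the second ring by the first is $H^1_J(C[t])$. Comparing bases, the natural map
\[
H^1_J(C[t])\to k[t,\sigma^{\pm1},U,V]/k[t,\sigma,U,V]=H^1_{(\sigma)}(k[\tau,\sigma,U,V])
\]
is an isomorphism of $C[t]$-modules.

Let $P=C[t][X,Y]$. The K\"unneth formula gives
\[
H^3_I(P)\cong H^1_J(C[t])\otimes_kH^2_{(X,Y)}(k[X,Y]),
\]
and therefore
\[
H^3_I(P)/gH^3_I(P)\cong H^2_{(X,Y)}\bigl(k[\tau,U,V,X,Y]/(f_{\tau^2})\bigr)\otimes_kH^1_{(\sigma)}(k[\sigma]).
\]
The left side embeds in $H^3_I(R_0[t])$, by the long exact sequence for multiplication by $g$ on $P$. On the right side, tensor the submodule of Lemma~\ref{toeplitz} with the class of $\sigma^{-1}$. The result is isomorphic to $\bigoplus_m k[\tau]/(\chi_m(\tau^2))$. It is killed by $U,V,X,Y,U',V'$, and $t=\tau-\sigma$ acts on it as $\tau$. Localizing gives the required injection.
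\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $S=R[t]$ use Example~\ref{exB}. Since $X,Y\in I$, we have $\dim R/(I\cap R)\leq\dim C=3$.

Now let $I'=(X,Y,sU'-tU,sV'-tV)\subseteq R[s,t]$. After inverting $s$, this is the extension of the ideal of Example~\ref{exB}, with $t/s$ in place of $t$. So $(\fm,\rho)$ is associated to $H^3_{I'}(R[s,t])$ for infinitely many pairwise nonassociate irreducible forms $\rho\in k[s,t]$. These primes lie in $(\fm,s,t)$. Apply Lemma~\ref{ass}(2) to the faithfully flat map $R[s,t]_{(\fm,s,t)}\to R[[s,t]]$.
\end{proof}

\section{Finiteness results}\label{finite}

Rings in this section have arbitrary characteristic, and we use the notation of Subsection~\ref{diffops}. For a local ring $(A,\fm,k)$, we identify primes of $A[\ut]$ containing $\fm$ with primes of $k[\ut]$. The next definition is a variant of the $\Sigma$-finite $D$-modules of \cite{NB}.

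\begin{definition}
Let $(A,\fm,k)$ be local and $\cN$ a $D_A$-module. We write $\cA(\cN)$ for the set of primes containing $\fm$ that are associated to some $D_A$-subquotient of $\cN$. A class of $D_A$-modules is \emph{closed} if it is stable under subquotients, extensions, and direct limits.
\end{definition}

For any set $\Sigma$ of primes, the modules with $\cA(\cN)\subseteq\Sigma$ form a closed class. Indeed, a subquotient of an extension is an extension of subquotients, and a subquotient of a direct limit is a directed union of subquotients of its terms. If $A$ is a field and $\cN$ is holonomic, then $\cA(\cN)$ is finite by Theorem~\ref{holonomic}.

\begin{lemma}\label{devissage}
Let $(R,\fm)$ be local, and let $\fb\subseteq R$ and $I\subseteq R[\ut]$ be ideals. Suppose a closed class of $D_R$-modules contains $H^j_I((R/\fp)[\ut])$ for all $j$ and all primes $\fp\supseteq\fb$. Then it contains $H^j_{I+\fb R[\ut]}(R[\ut])$ for all $j$.
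\end{lemma}

\begin{proof}
By prime filtrations and direct limits, the class contains $H^j_I(N[\ut])$ for every $\fb$-power torsion $R$-module $N$. Now use the spectral sequence
\[
H^a_I\bigl(H^b_\fb(R)[\ut]\bigr)\Rightarrow H^{a+b}_{I+\fb R[\ut]}(R[\ut]).
\]
It is $D_R$-linear because it comes from a double \v{C}ech complex.
\end{proof}

The heart of the proof is the following proposition. It says that the generic fiber of $\cN$ controls the top local cohomology of all subquotients of $\cN$ at once.

\begin{proposition}\label{key}
Let $(A,\fm,k)$ be a regular local ring of dimension $d$ with fraction field $K$. Let $\cN$ be a $D_A$-module such that $\cN\otimes_AK$ is holonomic. Then there is a finite set $\Sigma$ of primes of $k[\ut]$ such that $\cA(H^d_\fm(\cN'))\subseteq\Sigma$ for every $D_A$-subquotient $\cN'$ of $\cN$.
\end{proposition}

\begin{proof}
Let $G=\bigoplus_j\fm^j/\fm^{j+1}$, a polynomial ring over $k$, and let $L$ be its fraction field. A nonzero $\delta\in D_A$ has an $\fm$-adic initial form $\ini(\delta)\in G\otimes_kD_k\subseteq D_L$.

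\emph{Step 1: the set $\Sigma$.} Choose a nonzero element $m_l$ in each of the finitely many composition factors of $\cN\otimes_AK$. Let $\mathfrak{J}_l\subseteq D_A$ be its annihilator, and put
\[
\cL_l=D_L\big/D_L\{\ini(\delta)\mid 0\neq\delta\in\mathfrak{J}_l\}.
\]
We claim that $\cL_l$ is holonomic. The finitely generated $A$-module $\mathcal{F}_iD_A\cdot m_l$ has rank at most $C(i+1)^n$ for some constant $C$. Its $\fm$-adic associated graded module has the same rank over $G$, because both ranks equal its multiplicity in dimension $d$. That graded module is the quotient of $\mathcal{F}_iD_G$ by the initial forms of the elements of $\mathfrak{J}_l\cap\mathcal{F}_iD_A$. Hence the image of $\mathcal{F}_iD_L$ in $\cL_l$ has dimension at most $C(i+1)^n$, which proves the claim. Let $\Sigma$ be the set of contractions to $k[\ut]$ of the primes in the finite sets $\cA(\cL_l)$.

\emph{Step 2: duality.} Let $\fq\in\cA(H^d_\fm(\cN'))$. Choose an element $v$ with annihilator $\fq$ in a subquotient of $H^d_\fm(\cN')$, and let $\cP$ be the image of $D_Av$ in its localization at $\fq$. Then $\cP$ is a subquotient of $H^d_\fm(\cN')$, it is killed by $\fm$, and $\Ass\cP=\{\fq\}$.

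Let $\cI$ be the injective hull of $\cP$ as a $D_A$-module. By injectivity there is a nonzero map $H^d_\fm(\cN')\to\cI$. We have $H^d_\fm(\cN')=\cN'\otimes_AE$, where $E=H^d_\fm(A)$ is the injective hull of $k$ over $A$. Adjunction now gives a nonzero $D_A$-linear map
\[
\psi\colon\cN'\to\cW:=\Hom_A(E,\cI).
\]

\emph{Step 3: initial forms in $\cW$.} Put $\cI_0=(0:_\cI\fm)$ and $E_j=(0:_E\fm^j)$. Let $\cW^j\subseteq\cW$ consist of the maps vanishing on $E_j$. Then $\cW^0=\cW$ and $\bigcap_j\cW^j=0$. By Matlis duality, $E_{j+1}/E_j$ is the $k$-dual of $G_j$, compatibly with multiplication by $G$. Restriction to $E_{j+1}$ therefore gives injections
\[
\cW^j/\cW^{j+1}\hookrightarrow\Hom_A(E_{j+1}/E_j,\cI)=\cI_0\otimes_kG_j,
\]
which together are linear over $G\otimes_kD_k$. So each nonzero $w\in\cW$ has a nonzero initial form $\ini(w)\in\cI_0\otimes_kG$, and for nonzero $\delta\in D_A$,
\begin{equation}\label{initial}
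\delta w=0\quad\Longrightarrow\quad\ini(\delta)\ini(w)=0.
\end{equation}
As $\cI_0\otimes_kG$ is free over the domain $G$, it follows that $\cW$ is torsion-free over $A$.

\emph{Step 4: conclusion.} By Step 3, $\psi(\cN')\otimes_AK$ is a nonzero subquotient of $\cN\otimes_AK$. It therefore contains a copy of one of the composition factors from Step 1. Clearing denominators, we find an index $l$ and a nonzero $w\in\cW$ with $\mathfrak{J}_lw=0$. By \eqref{initial}, the nonzero submodule $\mathcal{V}=D_L\ini(w)$ of $\cI_0\otimes_kL$ is a quotient of $\cL_l$.

As a map of $D_k$-modules, the inclusion $\cP\otimes_kL\subseteq\cI_0\otimes_kL$ is a direct sum of essential extensions, so it is essential. Thus $\mathcal{V}\cap(\cP\otimes_kL)$ is a nonzero $D_L$-subquotient of $\cL_l$. Any of its associated primes lies in $\cA(\cL_l)$, and contracts to $\fq$ by Lemma~\ref{ass}(1). Hence $\fq\in\Sigma$.
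\end{proof}

\begin{theorem}\label{polynomial}
Let $(R,\fm,k)$ be local, $P=R[\ut]$, and $I\subseteq P$ an ideal with $\dim R/(I\cap R)\leq2$. Then $H^0_\fm(H^i_I(P))$ has finitely many associated primes for every $i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{ass}(2) we may assume $R$ is complete. Put $\fa=I\cap R$. The modules $H^b_I(P)$ are $\fa$-power torsion, so $H^a_\fm(H^b_I(P))=0$ for $a>2$. The spectral sequence $H^a_\fm(H^b_I(P))\Rightarrow H^{a+b}_{I+\fm P}(P)$ thus yields an exact sequence of $D_R$-modules
\[
H^i_{I+\fm P}(P)\to H^0_\fm(H^i_I(P))\to H^2_\fm(H^{i-1}_I(P)).
\]
It suffices to show that $\cA$ is finite for both outer terms.

For the left term, Lemma~\ref{devissage} with $\fb=\fm$ shows that $\cA(H^i_{I+\fm P}(P))$ lies in $\bigcup_j\cA(H^j_I(k[\ut]))$. This set is finite by Theorem~\ref{holonomic}.

For the right term, given a set $\Sigma$ of primes, let $\mathcal{Y}_\Sigma$ be the class of $D_R$-modules $\cN$ such that $\cA(H^2_\fm(\cN'))\subseteq\Sigma$ for all subquotients $\cN'$ of $\cN$. This class is closed, because $H^2_\fm$ is half exact and commutes with direct limits. By Lemma~\ref{devissage} with $\fb=\fa$, it is enough to find a finite $\Sigma$ such that $\mathcal{Y}_\Sigma$ contains $H^j_I((R/\fp)[\ut])$ for all $j$ and all $\fp\supseteq\fa$.

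If $\dim R/\fp\leq1$, then $H^2_\fm$ vanishes on all $R/\fp$-modules and there is nothing to check. Only finitely many primes $\fp\supseteq\fa$ have $\dim R/\fp=2$, and for each of them only finitely many $j$ give a nonzero module. Fix such a pair and put $\cN=H^j_I((R/\fp)[\ut])$. By Cohen's structure theorem, $R/\fp$ is module-finite over a two-dimensional regular local ring $A$ with residue field $k$. Let $K\subseteq K'$ be the fraction fields of $A$ and $R/\fp$. Then $\cN\otimes_AK=H^j_I(K'[\ut])$ is holonomic over $K'$, and hence over $K$. Every $D_R$-subquotient of a module killed by $\fp$ is also a $D_A$-subquotient. So Proposition~\ref{key} gives a finite set $\Sigma$ with $\cN\in\mathcal{Y}_\Sigma$. The union of these finitely many sets is the one we need.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Write $S$ as a localization of an $R$-algebra $S_0$ of finite type. Then $S_0$ is smooth over $R$ at each prime coming from $V(\fm S)$. As $V(\fm S)$ is quasi-compact, we may work on finitely many affine open sets. We may therefore assume that $S=P/J$ is smooth over $R$, where $P=R[\ut]$ and $J/J^2$ is free of some rank $c$.

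By formal smoothness, the $J$-adic completion of $P$ is isomorphic to $S[[z_1,\dots,z_c]]$. Let $I'\subseteq P$ be the preimage of $I$. Since $J\subseteq I'$, completion does not change local cohomology with support in $I'$, and so
\[
H^{i+c}_{I'}(P)\cong H^i_I(S)\otimes_SH^c_{(\underline{z})}(S[[\underline{z}]]).
\]
The submodule killed by $J$ is $H^i_I(S)$. Hence $H^i_I(S)$ embeds in $H^{i+c}_{I'}(P)$. Since $I'\cap R=I\cap R$, Theorem~\ref{polynomial} applies.
\end{proof}

In prime characteristic this gives a positive answer to Huneke's original question for smooth algebras over local surface singularities, normal or not.

\begin{corollary}
Let $R$ be a reduced excellent local ring of prime characteristic with $\dim R\leq2$, and let $S$ be a smooth $R$-algebra. Then every $H^i_I(S)$ has finitely many associated primes.
\end{corollary}

\begin{proof}
The singular locus of $R$ is closed and contains no minimal prime, so it is finite. Over each of its points there are finitely many associated primes, by Theorem~\ref{D} applied to the corresponding localization of $R$. Its preimage in $\Spec S$ has a regular complement, which is covered by finitely many affine open sets. Theorem~\ref{HS} applies to each of them.
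\end{proof}

\begin{remark}
Theorems~\ref{B} and~\ref{D} give the exact range of $\dim R/(I\cap R)$ in which Question~\ref{question} has a positive answer for smooth algebras. Two finer cases are not decided here: smooth algebras over a base $R$ that itself has dimension three, and power series rings with $\dim R/(I\cap R)=2$.
\end{remark}

\end{document}
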